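# The Exact Decay Rate of Fourier Transforms of Surface Measures in R³ with Nonsmooth Density

Claude

*Autonomous unpublished manuscript*

## 1. Background and Theorem Statements

We study measures on a small piece of a real-analytic surface in $\mathbf R^3$ whose density may vanish or blow up at one point and along the tangent plane at that point. When the surface is written as a graph, their Fourier transforms take the form

$$T(\lambda_1,\lambda_2,\lambda_3)=\int_{\mathbf R^2}e^{i\lambda_1S(x,y)+i\lambda_2x+i\lambda_3y}\,g(S(x,y))\,K(x,y)\,dx\,dy.\tag{1.1}$$

The function $S$ is real-analytic and has a zero of finite order $o\ge2$ at the origin. The functions $g$ and $K$ are real-valued and $C^1$ away from the origin, $K$ is supported in a small disk $U$ centered there, and

$$|g(z)|\le |z|^\alpha,\qquad |g'(z)|\le|z|^{\alpha-1},\tag{1.2a}$$

$$|K|\le(x^2+y^2)^{\beta/2},\qquad|\nabla K|\le(x^2+y^2)^{(\beta-1)/2}.\tag{1.2b}$$

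The only restriction on the real numbers $\alpha,\beta$ is that $d\mu=|S|^\alpha(x^2+y^2)^{\beta/2}dx\,dy$ be finite near the origin. By Lemma 2.2 of [G1], there are $\delta>0$ and $d\in\{0,1\}$ such that on each sufficiently small disk about the origin

$$\mu\{|S|<\eta\}\approx\eta^\delta|\ln\eta|^d\qquad(0<\eta<1/2).\tag{1.3}$$

Let $T^*(\lambda)$ be the supremum of $|T(\lambda_1,\lambda_2,\lambda_3)|$ over all $|\lambda_1|\ge\lambda$, all $\lambda_2,\lambda_3$, and all such $g$ and $K$. Our goal is to find the size of $T^*(\lambda)$.

For smooth densities, the work of Varchenko [V] and Karpushkin [K] shows that the decay in the vertical direction controls the decay in all directions. Ikromov and Müller [IM] extended this to smooth surfaces of finite type. Weighted integrals with a fixed phase were studied by Pramanik and Yang [PrY].

The class (1.2) comes from Greenblatt's paper [G1]. Its main theorem gives $T^*(\lambda)\lesssim\lambda^{-\delta}(\ln\lambda)^d$ when $\delta<\frac13+\frac1{3o}$. For larger $\delta$ it gives the exponent $\frac13+\frac1{3o}$, and at the threshold it loses a logarithm. Sharpness is proved there below the threshold when $\beta=0$, and is left open for $\beta\ne0$. The recent paper [G2] treats general products of powers of real-analytic functions. Under a compatibility condition, it obtains the sharp rate when the sublevel exponent is less than $\frac13$.

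We will compute the decay exponent of $T^*$ for every $S$, $\alpha$ and $\beta$. It can be smaller than $\delta$, even when $\delta<\frac12$, and the formula for it involves the Hessian determinant $H=S_{xx}S_{yy}-S_{xy}^2$.

Consider the eight coordinate systems obtained from $(x,y)$ by changing signs and interchanging the variables. In each of them, for small $x>0$, the theorems of Weierstrass and Puiseux factor $SH$ as a unit times a power of $x$ times $\prod_i(y-\zeta_i(x))$, where the $\zeta_i$ are convergent Puiseux series. If $H\equiv0$, factor $S$ instead. The *arcs* of that coordinate system are the zero function and those functions $\operatorname{Re}\zeta_i$ which are $O(x)$. There are finitely many arcs.

Write an arc as $\phi(x)=c_1x+\psi(x)$, where $\psi(x)=c_2x^s+\cdots$ with $c_2\neq0$ and $s>1$, or else $\psi=0$ and $s=\infty$. Put

$$f(x,t)=S(x,\phi(x)+t),\qquad G=x^2(f_{xx}-\phi''f_t),\qquad \tilde H(x,t)=H(x,\phi(x)+t).$$

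For a series $\Phi=\sum c_{pn}x^pt^n$, let $\nu_M(\Phi)=\min\{p+Mn:c_{pn}\ne0\}$, with $\nu_M(0)=\infty$. For $M\ge1$ define

$$\begin{gathered}m=\nu_M(f),\qquad j=\max(M-s,0),\qquad l=\min\big(\nu_M(G),\,m+j/2\big),\\ k=2+2M+\nu_M(\tilde H),\qquad w=1+M+\beta+\alpha m,\end{gathered}\tag{1.4}$$

$$\sigma_1(\phi,M)=\frac13+\frac{w-m/3}{j+l},\qquad\sigma_2(\phi,M)=\frac12+\frac{w-l/2}{k-l}.\tag{1.5}$$

Thus $\sigma_2=\frac12$ when $H\equiv0$. We will see that $2\le m\le j+l\le k-l$. Finally, let

$$\sigma=\min\Big(1,\ \delta,\ \inf_{\phi,M}\sigma_1(\phi,M),\ \inf_{\phi,M}\sigma_2(\phi,M)\Big).\tag{1.6}$$

The quantities (1.4) are piecewise affine in $M$ and can be read off from three Newton polygons. Hence (1.6) is a finite computation: for each arc one checks $M=1$, finitely many break points, and the limit $M\to\infty$.

**Theorem 1.1.** If $U$ is sufficiently small, the following hold for $\lambda\ge2$.

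**a)** If $\sigma<1$, then

$$T^*(\lambda)\approx\lambda^{-\delta}(\ln\lambda)^d+\lambda^{-\sigma}.\tag{1.7}$$

The lower bound already holds for one fixed density, a smooth cutoff times $|S|^\alpha(x^2+y^2)^{\beta/2}$.

**b)** If $\sigma=1$, then $c\lambda^{-1}\le T^*(\lambda)\le C_{\sigma'}\lambda^{-\sigma'}$ for every $\sigma'<1$.

The constants depend on $S,\alpha,\beta$ and $U$. So $\sigma$ is the exact decay exponent in all cases. The logarithmic factor is also exact when $\sigma<1$; we do not determine it when $\sigma=1$.

As an example, let $S$ be a homogeneous polynomial with $H\not\equiv0$. Then $\sigma=\min(\delta,\frac12+\frac1{i+2})$, where $i\geq 0$ is the largest multiplicity in $H$ of a real linear form not dividing $S$. This is checked in section 7.

The next theorem gives the best exponent that depends on $\delta$ and $o$ alone, which is the type of bound proved in [G1]. Set

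$$\delta_n=\delta-\frac3{2n}\Big(\delta-\frac13-\frac1n\Big),\qquad\sigma^*(\delta,o)=\min\Big(\frac12,\ \delta,\ \min_{7\le n\le o}\delta_n\Big),\tag{1.8}$$

where the last entry is omitted if $o\le6$.

**Theorem 1.2.** Let $U$ be sufficiently small and $\lambda\ge2$.

**a)** If $\delta\le\min(\frac12,\frac13+\frac1o)$, then $T^*(\lambda)\approx\lambda^{-\delta}(\ln\lambda)^d$.

**b)** If $\delta>\min(\frac12,\frac13+\frac1o)$, then $\sigma^*(\delta,o)<\delta$ and $T^*(\lambda)\lesssim\lambda^{-\sigma^*(\delta,o)}$.

**c)** For each $\delta>0$ and $o\ge2$, the infimum of $\sigma$ over all $(S,\alpha,\beta)$ with these values of $\delta$ and $o$ equals $\sigma^*(\delta,o)$. In particular, neither the threshold in a) nor the exponent in b) can be increased.

Part a) shows that the first estimate of [G1] is sharp for every $\beta$. Since $\sigma^*$ is nondecreasing in $\delta$, part b) improves the exponent $\frac13+\frac1{3o}$ for every $o\ge3$.

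In the proof we cut $U$ into cells on which $S$ and $H$ have constant size, following the method of Phong and Stein [PS]. On each cell we reduce to estimating slabs about planes, by an extension to $C^1$ amplitudes of the stationary set method of Basu, Guo, Zhang and Zorin-Kranich [BGZZ]. The numbers $\delta$, $\sigma_1$ and $\sigma_2$ come respectively from the horizontal plane, from osculating planes of curves on the surface, and from tangent planes. The alternative between second and third derivatives along an arc is used in [G1] and [G2], and Airy-type analysis along such curves appears in [IKeM] and [IM]. Here the identities (2.8) and (2.10) let us find the exact scale at which each type of behavior ends.

## 2. The decomposition along arcs and some consequences

Fix an arc $\phi$. For $0<h\le r<1$, define $M\geq 1$ by $h=r^M$ and put

$$\|\Phi\|=\|\Phi\|_{r,h}=r^{\nu_M(\Phi)}=\max\{r^ph^n:c_{pn}\ne0\}.$$

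This quantity is multiplicative in $\Phi$. Note that every monomial $x^pt^n$ of $f$ has $p+n\ge o$, with equality for at least one.

**Lemma 2.1.** Let $\Phi\not\equiv0$ be a convergent power series in $x^{1/N}$ and $t$. For small $r$, the functions $\Phi(ru,hv)/\|\Phi\|$ are bounded in each $C^i([\frac12,2]^2)$. Any sequence of pairs $(r,h)$ with $r\to0$ has a subsequence along which they converge in $C^\infty$ to a nonzero finite sum of monomials $u^pv^n$ with distinct $n$. These correspond to the monomials of $\Phi$ with $r^ph^n\approx\|\Phi\|$. The limit is quasi-homogeneous with weights $(1,M')$ for some $M'\ge1$. If it has more than one term, then $h\approx r^{M'}$.

**Proof.** The set of exponents of $\Phi$ has finitely many minimal elements $(p_i,n_i)$ in the product order, and the $n_i$ are distinct. We can write $\Phi=\sum x^{p_i}t^{n_i}\Phi_i$ with $\Phi_i$ convergent and $\Phi_i(0,0)\ne0$. Pass to a subsequence along which each $r^{p_i}h^{n_i}/\|\Phi\|$ converges. At least one limit is 1. If two limits are nonzero, then $h\approx r^{M'}$ for some $M'\geq1$, and all surviving terms have the same value of $p_i+M'n_i$. If only one is nonzero, take $M'=1$. ∎

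We attach to $(r,h)$ the numbers

$$\tau=r^m,\quad\kappa=r^s,\quad\epsilon=r^j=\min(1,h/\kappa),\quad L=r^l,\quad E_1=\epsilon L,\quad E_2=r^{k-l},\quad W=r^w,$$

and their normalized versions

$$\Theta=L/\tau,\qquad e_1=E_1/\tau=\epsilon\Theta,\qquad e_2=E_2/\tau.$$

Here $r^\infty=0$. We have $L=\max(\|G\|,\tau\epsilon^{1/2})$, and the definition of $G$ gives $\|G\|\le\tau/\epsilon$. Therefore

$$\epsilon^{1/2}\le\Theta\le\epsilon^{-1},\qquad \epsilon^{3/2}\le e_1\le1.\tag{2.1}$$

In the coordinates $x=ru$, $y=\phi(ru)+hv$, put

$$F(u,v)=S/\tau,\qquad\mathcal H(u,v)=r^2h^2H/\tau^2.$$

By Lemma 2.1, $F=O(1)$ and $\mathcal H=O(\Theta e_2)$, and the same bounds hold for their derivatives. Where $|F|\approx1$ we have $d\mu\approx W\,du\,dv$.

For a small constant $c_0$, let $Q_0=[1-c_0,1]^2$ and $Q=[1-2c_0,1+c_0]^2$. The *cell* of $(r,h)$ is the set where $(u,v)\in Q_0$.

**Lemma 2.2.** Suppose $c_0$ and $U$ are small enough. Up to a null set, $U$ is a disjoint union of subanalytic sets $\Omega_\phi$, one for each arc, with the following property. The set $\Omega_\phi$ is covered by cells for which $h\le r$ are powers of $1-c_0$ and

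$$|F|\approx1,\qquad|\mathcal H|\approx\Theta e_2\qquad\text{on }Q.\tag{2.2}$$

We call the pairs $(r,h)$ in this covering *admissible*.

**Proof.** Given a point with $|y|<x$, choose an arc minimizing $|y-\phi(x)|$, and let $t=y-\phi(x)$. After reflecting in $y$ if necessary, and discarding a null set, we have $t>0$. Also $t<x$, because $0$ is an arc. Doing this in all four sectors defines the sets $\Omega_\phi$.

Every root $\zeta_i$ satisfies $|y-\zeta_i|\ge t$. If $\operatorname{Re}\zeta_i$ is an arc this follows from the choice of $\phi$, and otherwise it follows from $|\operatorname{Re}\zeta_i|\ge2x$. The triangle inequality then gives

$$|y-\zeta_i|\approx t+|\phi-\zeta_i|\approx\|t+\phi-\zeta_i\|_{x,t}.$$

Multiplying over the roots, we get $|S|\approx\|f\|_{x,t}$ and $|H|\approx\|\tilde H\|_{x,t}$ on $\Omega_\phi$. So in any cell meeting $\Omega_\phi$, (2.2) holds at one point, with constants independent of $c_0$. If $c_0$ is small, the derivative bounds extend it to $Q$. ∎

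Given a plane, the graph of $a_0+ax+by$, set $\Psi=(S-a_0-ax-by)/\tau$. Let $a'=a+c_1b$ and $\chi(u)=\psi(ru)/\kappa$, with $\chi=0$ if $\psi=0$. Then

$$\Psi=F-\frac{a_0}\tau-\frac{a'r}\tau u-\frac{b\kappa}\tau\chi(u)-\frac{bh}\tau v.\tag{2.3}$$

If $\psi\ne0$, then $\chi\to\chi_\infty=c_2u^s$ as $r\to0$, so $|\chi'|\approx|\chi''|\approx1$.

When $\kappa\lesssim h$, we also use the coordinates $(u,v')$, where $v'=v+(\kappa/h)\chi(u)$. These are linear functions of $(x,y)$. In them, the Hessian matrix of $\Psi$ equals that of $F$, is bounded, and has determinant $\mathcal H$.

When $h\le\kappa$, we put

$$\tilde b=\frac{b\kappa}\tau,\qquad B=\frac{F_{uu}}{\chi''},\qquad q=\frac{F_v}\epsilon,\qquad\theta=B-q=\frac{G(ru,hv)}{\tau u^2\chi''}.\tag{2.4}$$

Geometrically, $B$ and $q$ are the values of $\tilde b$ for the osculating plane of the curve $v=$ constant and for the tangent plane. By Lemma 2.1 and (2.1), the following bounds hold, together with the same bounds for all derivatives:

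$$\begin{gathered}B=O(1),\qquad\theta=O(\Theta),\qquad q=O(1+\Theta),\\ B_v=\epsilon q_{uu}/\chi''=O(\epsilon^{1/2}\Theta),\qquad q_v=B_v-\theta_v=O(\Theta).\end{gathered}\tag{2.5}$$

Differentiating (2.3) gives

$$\Psi_{uu}=\chi''(B-\tilde b),\quad\Psi_v=\epsilon(q-\tilde b),\quad\Psi_{uv}=\epsilon q_u,\quad\Psi_{vv}=\epsilon q_v.\tag{2.6}$$

The chain rule gives $\tilde H=x^{-2}Gf_{tt}-f_{xt}^2$, which in the present notation reads

$$\mathcal H=\epsilon\chi''\theta q_v-\epsilon^2q_u^2.\tag{2.7}$$

Combining the last two displays,

$$\Psi_{uu}\Psi_{vv}-\Psi_{uv}^2=\mathcal H+\chi''q_v\Psi_v.\tag{2.8}$$

In both ranges of $h$ we have $\mathcal H=O(\epsilon\Theta^2)$. Letting $r\to0$ with $M$ fixed, we conclude that $E_2\le E_1\le\tau$. This is the inequality stated after (1.5).

Along the same limit, $|F|\approx1$ on some fixed subsquare. So $r^w\lesssim\mu\{|S|\le Cr^m\}$, and (1.3) gives $w\ge\delta m$. This inequality and the definitions (1.5) say that

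$$W\le\tau^\delta,\qquad W(E_1/\tau)^{1/3}=E_1^{\sigma_1},\qquad W(E_2/L)^{1/2}=E_2^{\sigma_2}.\tag{2.9}$$

By (2.1) we also have $(E_1/L)^{1/2}\le(E_1/\tau)^{1/3}$. It follows that $\sigma_1\ge\min(\delta,\frac13)$ and $\sigma_2\ge\min(\sigma_1,\frac12)$. In particular $\sigma>0$.

To prove an estimate uniformly for small $r$, it suffices to show that every sequence of data with $r\to0$ has a subsequence along which the estimate holds with some constant. We use this repeatedly. We always pass to a subsequence along which the normalized functions above converge, and along which the ratios under discussion converge in $[0,\infty]$. Limits of functions carry the subscript $\infty$.

We call the sequence *flat* if $\epsilon\approx1$, in which case $\Theta\approx e_1\approx1$. We call it *curved* if $\epsilon\to0$. For a curved sequence, $\theta_\infty$ denotes the limit of $\theta/\Theta$, and $\varpi$ denotes the limit of $\epsilon^{1/2}/\Theta$.

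**Lemma 2.3.**

**a)** For a flat sequence, the Hessian matrix of $F_\infty$ in the limiting coordinates $(u,v')$ is nonzero wherever $F_\infty\ne0$.

**b)** For a curved sequence with $e_1\to0$, we have $F_\infty=cu^p$. Moreover, either $\partial_uB_\infty$ has no zeros, or else $B_\infty$ is a nonzero constant, $\Theta\approx1$ and $\tau\ge\kappa$.

**c)** For any curved sequence,

$$\frac{\mathcal H}{\epsilon\Theta^2}\longrightarrow-\chi_\infty''\,\theta_\infty\,\partial_v\theta_\infty-\varpi^2(\partial_uB_\infty)^2,\tag{2.10}$$

and at least one of the following holds.

(i) $\theta_\infty\not\equiv0$, and if the pairs are admissible then $\theta_\infty$ has no zeros on $Q$.

(ii) $\Theta\approx\epsilon^{1/2}$, $e_2\approx e_1$, and $\partial_uB_\infty$ has no zeros.

**Proof.** a) In the coordinates $(u,v')$, $F_\infty$ is still quasi-homogeneous with some weights $(1,M')$. Indeed, if $\kappa/h$ does not tend to zero, then $h\approx r^s$ and we may take $M'=s$. Since $p+n\ge2$ for all monomials of $f$, the degree $m'$ of $F_\infty$ is at least 2, and $m'>M'$ unless $F_\infty$ is independent of $v'$. Differentiating Euler's identity at a point where the Hessian matrix vanishes gives

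$$(m'-1)\partial_uF_\infty=(m'-M')\partial_{v'}F_\infty=0.$$

So the gradient vanishes there, and by Euler's identity so does $F_\infty$.

b) We have $F_v=\epsilon q=O(\epsilon+e_1)\to0$. By Lemma 2.1, $F_\infty=cu^p$ with $p\ge2$, and $B_\infty$ is a nonzero multiple of $u^{p-s}$. If $p\neq s$ we are done. If $p=s$, then $\tau\ge r^p=\kappa$ and $q=\kappa S_y/\tau\to0$. Hence $|\theta|\approx1$, and so $\Theta\approx1$.

c) For (2.10), substitute $q=B-\theta$ in (2.7) and use (2.5). The limit vanishes identically if $e_2/e_1\to0$. It has no zeros on $Q$ if $e_2\approx e_1$ and the pairs are admissible.

Suppose $\varpi>0$. Then $\Theta\to0$, so by b) the function $\partial_uB_\infty$ has no zeros. If $e_2\approx e_1$ we have (ii). Otherwise (2.10) shows that $\theta_\infty$ has no zeros.

Suppose $\varpi=0$. Then eventually $L=\|G\|$, so $\theta_\infty\not\equiv0$ by Lemma 2.1. If $e_2\approx e_1$, then (i) follows from (2.10). Otherwise (2.10) shows that $\theta_\infty$ is independent of $v$. By Lemma 2.1 it is then a single power of $u$, and again has no zeros. ∎

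## 3. Two lemmas on sublevel sets

"Definable" will mean globally subanalytic. We use the following facts.

The members of a definable family of sets split into a bounded number of o-minimal cells, on which given definable functions are $C^1$. Functions of one variable in a definable family are continuous and monotone on each of a bounded number of intervals [vdD]. The same statements hold in the larger o-minimal structure $\mathbf R_{\rm an,exp}$ [DMM].

By [CLR], the parameters for which a member of a definable family has finite volume form a definable set, and on this set the volume is a polynomial in definable functions and their logarithms. So parametric integrals of nonnegative definable functions are definable in $\mathbf R_{\rm an,exp}$.

All phases and domains of integration below belong to fixed definable families, with $r$, $h$, the plane and the frequency among the parameters. The amplitudes need not be definable. For $A=1$ and semialgebraic phases, the next lemma is Theorem 1.1 of [BGZZ].

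**Lemma 3.1.** Let $P\subset Q$ and $\Psi:Q\to\mathbf R$ range over a definable family. For every $A\in C^1(Q)$,

$$\Big|\int_Pe^{i\Psi}A\,du\,dv\Big|\le C\|A\|_{C^1}\,\sup_c\big|\{(u,v)\in P:|\Psi-c|\le1\}\big|.$$

**Proof.** Denote the supremum by $\Sigma$. Decompose $P$, interchanging $u$ and $v$ on the parts where $\Psi_v\equiv0$. We may then assume that $P$ is open, that its vertical slices are intervals, and that $\Psi$ is either constant or $C^1$ with $\Psi_v\ne0$. The constant case is trivial.

In the other case, use $(u,z)=(u,\Psi)$ as coordinates. Let $v=V(u,z)$ be the inverse, and let $J=|V_z|$, extended by zero. Put

$$I(u,z)=\int_{-\infty}^uJ(u',z)\,du',\qquad I(z)=I(\infty,z).$$

Then $\int_{c-1}^{c+1}I(z)\,dz\le\Sigma$ for all $c$. For $0<\xi<1$ and $0<I(z)<\infty$, let $u_\xi(z)$ be the least $u$ with $I(u,z)=\xi I(z)$. Let $\Gamma_\xi(z)=(u_\xi(z),V(u_\xi(z),z))$ where this is defined, and $\Gamma_\xi(z)=(1,1)$ elsewhere. The map $\xi\mapsto u_\xi(z)$ carries Lebesgue measure to $J\,du/I(z)$. Hence

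$$\int_Pe^{i\Psi}A=\int_0^1\int e^{iz}I(z)\,A(\Gamma_\xi(z))\,dz\,d\xi.\tag{3.1}$$

The functions $I$ and $\Gamma_\xi$ are definable in $\mathbf R_{\rm an,exp}$, jointly in all parameters. So $I(z)$ and both coordinates of $\Gamma_\xi(z)$ are piecewise monotone, with a bounded number of pieces.

It follows that $A\circ\Gamma_\xi$ has total variation $O(\|A\|_{C^1})$. It also follows that the integral of $e^{iz}I(z)$ over any interval is $O(\Sigma)$: on an interval of monotonicity, split the real and imaginary parts into half-periods and use the alternating series bound. An integration by parts in the inner integral of (3.1) finishes the proof. ∎

Let $\omega(t)=t^{1/2}(1+|\ln t|)$ for $0<t\le1$, and $\omega(t)=1$ for $1\le t\le\infty$.

**Lemma 3.2.** Let $\Psi$ range over a definable family of $C^3$ functions, and let $D\ge0$.

**a)** Let $I,J$ be intervals of length $O(1)$, and let $I'$ be the open $\rho$-neighborhood of $I$. Suppose that on $I'\times J$

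$$|\Psi_{uu}|\gtrsim P>0,\qquad|\nabla\Psi|+|\det\Psi''/\Psi_{uu}|\gtrsim D.$$

Then the set in $I\times J$ where $|\Psi|\le z$ has measure $\lesssim z/(P\rho)+(z/P)^{1/2}\omega(z/D)$.

**b)** Let $E$ have diameter $O(1)$, and let $D\lesssim1$. Suppose that on a neighborhood of $E$ of fixed width the third derivatives of $\Psi$ are bounded, the matrix $\Psi''$ has norm $\approx1$, and $|\nabla\Psi|+|\det\Psi''|\gtrsim D$. Then the set in $E$ where $|\Psi|\le z$ has measure $\lesssim z^{1/2}\omega(z/D)$.

**Proof.** a) If $\Psi_u(\cdot,v)$ has no zero in $I'$, then $|\Psi_u|\gtrsim P\rho$ on $I$. These $v$ give the first term.

For the other $v$, let $u_*(v)$ be the zero and put $R(v)=\Psi(u_*(v),v)$. Then $\Psi_u^2\gtrsim P|\Psi-R|$. Using $\Psi$ as a variable on each side of $u_*$, we see that the slice has length $\lesssim P^{-1/2}z(z+|R(v)|)^{-1/2}$. Moreover,

$$R'=\Psi_v,\qquad R''=\det\Psi''/\Psi_{uu}.\tag{3.2}$$

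So these $v$ form a bounded number of intervals, on each of which $|R'|\gtrsim D$ or $|R''|\gtrsim D$. Thus $|\{|R|\le t\}|\lesssim\min(1,t/D)^{1/2}$, and

$$\int(z+|R|)^{-1/2}dv\lesssim\sum_{i\ge0}(2^iz)^{-1/2}\min(1,2^iz/D)^{1/2}\lesssim z^{-1/2}\omega(z/D).$$

b) We may assume $z\le1$. Cover $E$ by a bounded number of small squares, each rotated so that $|\Psi_{uu}|\approx1$ on its triple. Now apply a) with $P\approx\rho\approx1$. ∎

## 4. Slabs in a single cell

**Lemma 4.1.** There are $r_0,b_0>0$ with the following property. If $(r,h)$ is admissible, $r\le r_0$ and $|b|\le b_0$, then for all $a,a_0$,

$$|\{(u,v)\in Q_0:|\Psi|\le z\}|\lesssim\begin{cases}z^{1/3},&z\ge e_1,\\ z\,e_1^{-2/3}+(z/\Theta)^{1/2}\,\omega(z/e_2),&z\le e_1.\end{cases}\tag{4.1}$$

**Proof.** We argue along a sequence with $r\to0$ and $b\to0$. If it is flat, (4.1) follows from Lemma 2.3a) and Lemma 3.2b), applied in the coordinates $(u,v')$ with $D=e_2$. Assume from now on that it is curved.

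We first show that for each $v$,

$$|\{u:|\Psi(u,v)|\le z\}|\lesssim z^{1/3}\qquad(z\ge e_1).\tag{4.2}$$

This is trivial if $e_1\approx1$. Otherwise Lemma 2.3b) applies. If $|B_u|\approx1$, then $|B-\tilde b|\le z^{1/3}$ only on an interval of length $O(z^{1/3})$. On the at most two remaining intervals $|\Psi_{uu}|\gtrsim z^{1/3}$, and (4.2) follows. If instead $B_\infty$ is a nonzero constant, then $|\tilde b|\le|b|\to0$, so $|\Psi_{uu}|\approx1$ and (4.2) follows again. This proves the first line of (4.1).

Now let $z\le e_1$, and put $\Delta(u)=B(u,1)-\tilde b$. By (2.5),

$$B(u,v)-\tilde b=\Delta(u)+O(\epsilon^{1/2}\Theta).\tag{4.3}$$

We divide $Q_0$ according to whether $|\Delta(u)|\ge c\Theta$ or not, where $c$ is a small constant.

**The part where $|\Delta|\ge c\Theta$.** These $u$ form a bounded number of intervals. Since $\Delta'=O(1)$, we have $|\Psi_{uu}|\gtrsim\Theta$ on their $\rho$-neighborhoods, for some $\rho\approx\min(1,\Theta)$. We claim that there

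$$|\Psi_v|+|\det\Psi''/\Psi_{uu}|\gtrsim e_2.$$

At points where $|B-\tilde b|\ge C\Theta$ with $C$ large, we have $|\Psi_v|=\epsilon|B-\tilde b-\theta|\ge e_1\ge e_2$. At the other points $|\Psi_{uu}|\approx\Theta$, and (2.2), (2.5) and (2.8) give

$$\Theta e_2\lesssim|\det\Psi''|+\Theta|\Psi_v|.$$

This proves the claim. Apply Lemma 3.2a) with $P=\Theta$ and $D=e_2$. The result is the required bound, because (2.1) gives $\Theta\rho\approx\min(\Theta,\Theta^2)\ge e_1^{2/3}$.

**The part where $|\Delta|<c\Theta$, in case (i) of Lemma 2.3c).** Here $|\theta|\approx\Theta$. If $c$ is small, (2.6) and (4.3) give $|\Psi_v|\approx e_1$ for all $v$. So for each such $u$, the slice of the sublevel set has length $O(z/e_1)$. The slice is empty unless $|\Psi(u,1)|\lesssim e_1$, and by (4.2) this confines $u$ to a set of measure $O(e_1^{1/3})$. The total is $O(ze_1^{-2/3})$.

**The part where $|\Delta|<c\Theta$, in case (ii).** Here $\epsilon\approx\Theta^2$, $e_1\approx e_2\approx\Theta^3$ and $|\Delta'|\approx1$. If this part is nonempty, it lies in a strip $|u-u_0|\lesssim\Theta$, and $\tilde b=O(1)$. Set

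$$\Psi^*(u',v)=\Theta^{-3}\Psi(u_0+\Theta u',v).$$

By (2.5) and (2.6), the second and third derivatives of $\Psi^*$ are bounded for $|u'|\lesssim1$. Since $q_u=B_u+O(\Theta)$, we have $|\Psi^*_{u'v}|\approx1$. By (2.8),

$$\det(\Psi^*)''=\Theta^{-4}\mathcal H+O(|\Psi^*_v|),\qquad\text{where }|\Theta^{-4}\mathcal H|\approx1.$$

So Lemma 3.2b) applies with $D=1$. In the original variables it gives the bound

$$\Theta\,(z/\Theta^3)^{1/2}\omega(z/\Theta^3)\approx(z/\Theta)^{1/2}\omega(z/e_2).\qquad∎$$

## 5. Proof of the upper bounds in Theorem 1.1

Fix $\sigma'$ with $0<\sigma'\le\sigma$ and $\sigma'<1$. Write $\eta=1/|\lambda_1|$, $a=-\lambda_2/\lambda_1$ and $b=-\lambda_3/\lambda_1$. We will show, with $U$ independent of $\sigma'$, that

$$|T|\lesssim\mathcal B,\qquad\text{where }\ \mathcal B=\eta^\delta|\ln\eta|^d+\eta^{\sigma'}.\tag{5.1}$$

Choose $\gamma$ with $\max(\frac12,\sigma')<\gamma<1$. Finitely many values of $\gamma$ will be excluded below. Decomposing dyadically in $|S|$ and using (1.3), we get

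$$\int\min(1,\eta/|S|)^\gamma\,d\mu\lesssim\mathcal B.\tag{5.2}$$

Indeed, the integral is $O(\eta^\delta|\ln\eta|^d)$ if $\gamma>\delta$, and $O(\eta^\gamma|\ln\eta|^2)$ otherwise.

Let $b_0$ be small enough for Lemma 4.1 and for Lemma 5.1 below. Take $U$ so small that both lemmas apply to all admissible pairs, and $|S_y|\le b_0/2$ on $U$.

**The case $|b|>b_0$.** Use a smooth function of $S/\eta$ to split $T$ into a part where $|S|\le2\eta$ and a part where $|S|\ge\eta$. Take absolute values in the first part. In the second, integrate by parts once in $y$, using $|S_y-b|\ge b_0/2$. The $y$-derivative of the amplitude is $O(|S|^{\alpha-1}(x^2+y^2)^{\beta/2})$. Thus $|T|\lesssim\int\min(1,\eta/|S|)\,d\mu\lesssim\mathcal B$.

**The contribution of one cell when $|b|\le b_0$.** Split $T$ according to Lemma 2.2 and fix an arc. Let $T_{r,h}$ be the integral over the part of $\Omega_\phi$ in the cell of $(r,h)$. By (1.2) and (2.2), the amplitude $rh\,g(S)K$ has norm $O(W)$ in $C^1(Q)$. Lemma 3.1 gives

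$$|T_{r,h}|\lesssim W\sup_{a_0}|\{(u,v)\in Q_0:|\Psi|\le\eta/\tau\}|.\tag{5.3}$$

Put $Z=W\min(1,\eta/\tau)^\gamma$. The admissible cells have disjoint interiors and $\mu$-measure $\approx W$. So by (5.2), the sum of $Z$ over them is $O(\mathcal B)$.

Call an admissible pair *stationary* if $|\nabla\Psi|\le c_*$ somewhere on $Q$, where $c_*$ is a small constant. If the pair is not stationary, integration along horizontal and vertical lines shows that the measure in (5.3) is $O(\eta/\tau)$. Thus $|T_{r,h}|\lesssim Z$ unless the pair is stationary and $\eta\le\tau$.

For the remaining pairs, Lemma 4.1 gives $|T_{r,h}|\lesssim X+Y$, where

$$X=W\Big(\frac\eta\tau\Big)^{1/3}\min\Big(1,\frac\eta{E_1}\Big)^{\gamma-1/3},\qquad Y=W\Big(\frac\eta L\Big)^{1/2}\min\Big(1,\frac\eta{E_2}\Big)^{\gamma-1/2}\mathbf 1_{\{\eta\le E_1\}}.$$

For every pair $(r,h)$ with $\eta\le\tau$, admissible or not, we have

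$$X\le\eta^{\sigma'},\qquad Y\le\eta^{\sigma'}.\tag{5.4}$$

To see this, note that $X\eta^{-\sigma'}$ is increasing in $\eta$ on $(0,E_1]$ and is a power of $\eta$ on $[E_1,\tau]$. By (2.9) it is at most 1 at $E_1$ and at $\tau$. The same argument applies to $Y$ with the points $E_2$ and $E_1$, using $(E_1/L)^{1/2}\le(E_1/\tau)^{1/3}$. If $E_2=0$, use $\sigma'\le\frac12$ in place of the bound at $E_2$.

Observe also that

$$X=Z\ \text{ if }E_1=\tau,\qquad Y\le X\ \text{ if }E_2=E_1.\tag{5.5}$$

We now add these bounds without losing a logarithm.

**Locating the stationary pairs.** Divide $[1,\infty)$ into finitely many closed intervals on which $m,j,l,k$ are affine in $M$ (ignore $k$ if $H\equiv0$). We call the corresponding sets of pairs *wedges*. On a wedge, $W$, $L$, $E_1$ and $E_2$ are monomials in $(r,h)$, or $E_2=0$, and $\tau=r^ph^n$. If $M$ is a fixed interior point and $r\to0$, then $F_\infty=cu^pv^n$.

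Suppose $M\le s$ on the wedge. Then $L=E_1=\tau$. If moreover $p,n>0$, the Hessian determinant of $u^pv^n$ has coefficient $pn(1-p-n)\ne0$, so $E_2=\tau$ as well.

Suppose $M\ge s$ on the wedge and $n\ge1$. Then the term $x^2\phi''f_t$ dominates in $G$ for interior $M$. So $L=\tau/\epsilon$, $E_1=\tau$, $\varpi=0$ and $\theta_\infty=-\partial_vF_\infty$. If $n\ge2$, (2.10) shows that $E_2=E_1$.

By (5.5), only three types of wedge remain:

- **Type I:** $n=0$.
- **Type II:** $n=1$ and $M\ge s$.
- **Type III:** $p=0$ and $M\le s$. Here $n=o$, because $p+n\ge o$ and $\tau\ge h^o$.

In types II and III we have $X=Z$, so only $Y$ needs to be summed.

**Lemma 5.1.** Suppose $c_*$, $r_0$ and $b_0$ are small enough, and fix $(a,b)$ with $|b|\le b_0$. In a wedge of type I or II, the stationary pairs with $r\le r_0$ have only $O(1)$ different values of $r$. In a wedge of type III they have only $O(1)$ different values of $h$. The bounds do not depend on $(a,b)$.

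**Proof.** Take a sequence of admissible pairs in the wedge, and of planes, with $r\to0$, $b\to0$ and $\min_Q|\nabla\Psi|\to0$. It suffices to show that along a subsequence one of $|a'|$, $|b|$, $|a'/b|$ is comparable to a nonzero power of $r$ (of $h$ in type III), with the exponent taken from a fixed finite list.

By (2.3), $bh/\tau$ is bounded. If $|b|\kappa/\tau\to\infty$, then $h/\kappa\to0$, which excludes type III. The smallness of $\Psi_u$ then forces $|a'/b|\approx r^{s-1}$.

Otherwise we may assume that $a'r/\tau$, $b\kappa/\tau$ and $bh/\tau$ have finite limits. These are not all zero, because $\nabla F_\infty$ has no zeros on $Q$ by Euler's identity and (2.2).

Suppose $h\approx r^M$ for an endpoint $M$ of the wedge. Then, with $m=m(M)$, one of the relations $|a'|\approx r^{m-1}$, $|b|\approx r^{m-s}$, $|b|\approx r^{m-M}$ holds. The exponent is nonzero because $m\ge2$ and $b\to0$. The relation can equally be written in terms of $h$.

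In all other cases, Lemma 2.1 gives $F_\infty=cu^pv^n$. In type I this forces $bh/\tau\to0$, so $|a'|\approx r^{p-1}$ or $|b|\approx r^{p-s}$, again with a nonzero exponent. In types II and III it forces $|b|h\approx\tau$. For type III this says $|b|\approx h^{o-1}$. For type II, the boundedness of $b\kappa/\tau$ gives $h\approx r^s$, which is the endpoint case already treated. ∎

**Summation.** We are left with a bounded number of sums, in each of which one variable runs through a geometric progression and the other is fixed. Both $X$ and $Y$ have the form $V_1\min(1,V_2)^{\gamma-\gamma_0}$, where $V_1$ and $V_2$ are constant multiples of powers of the running variable. (If $E_2=0$, the minimum in $Y$ is 1.)

Suppose $V_1$ is a nonzero power. Then so is $V_1V_2^{\gamma-\gamma_0}$, except for at most one value of $\gamma$, which we exclude. The terms then belong to two geometric progressions with ratios different from 1. By (5.4) their sum is $O(\eta^{\sigma'})$. We check this condition on $V_1$ in each type.

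*Type I.* The running variable is $h$, and $W$ is proportional to $h$. This settles $X$. It settles $Y$ unless $L$ is proportional to $h^2$. In that case, for interior $M$ we have $M>s$ and $\varpi=0$, and $\theta_\infty$ is a monomial containing $v^2$. By (2.10), $E_2=E_1$, so $Y\le X$.

*Type II.* Here $L=\tau/\epsilon$ is independent of $h$, and $W$ is proportional to $h^{1+\alpha}$. For interior $M$ and small $x$, the numbers $f(x,\pm x^M)$ have opposite signs. So $S$ has a zero near the origin on each of these vertical lines, and the finiteness of $\mu$ forces $\alpha>-1$. This settles $Y$.

*Type III.* The running variable is $r$, with $L=h^o$ and $W$ proportional to $r^{1+\beta}$. This settles $Y$ unless $\beta=-1$.

Suppose then that $\beta=-1$. The quantity $E_2=r^2h^{2-o}\|\tilde H\|$ is zero or a positive power of $r$, so the terms with $E_2\ge\eta$ are again geometric. Each term with $E_2<\eta\le h^o$ equals

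$$h^\xi\eta^{1/2},\qquad\text{where }\xi=1+o\alpha-o/2.$$

If $\xi\le0$, the inequality $w\ge\delta m$ at $M=1$ gives $\delta\le\frac12$. The sum of these terms is then

$$\lesssim\mu\{|S|\le Ch^o\}\,(\eta/h^o)^{1/2}\lesssim\eta^\delta|\ln\eta|^d.$$

If $\xi>0$, let $r_1$ be the largest $r$ that occurs, so that there are $O(1+\ln(r_1/h))$ terms. Put $h'=h(r_1/h)^\rho$, where $\rho=2/(k(1)-o)\le1$, or $\rho=1$ if $H\equiv0$. Then

$$E_2(h',h')=(r_1/h)^2E_2(h,h)\le E_2(r_1,h)<\eta\le (h')^o=E_1(h',h').$$

So (5.4) for the pair $(h',h')$ says that $(h')^\xi\eta^{1/2}\le\eta^{\sigma'}$. Since $h^\xi(1+\ln(r_1/h))\lesssim(h')^\xi$, the sum is $O(\eta^{\sigma'})$.

This proves (5.1), and with it the upper bounds in Theorem 1.1.

## 6. Sharpness of Theorem 1.1

Apart from Lemma 2.2, nothing in section 2 used that $\phi$ is an arc. In the next lemma, $\phi$ may be any real convergent Puiseux series which is $O(x)$. A *slab of width $\eta$* is a set $\{|S-a_0-ax-by|\le\eta\}$.

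**Lemma 6.1.** For small $r$ and all $0<h\le r$, the following hold within distance $O(r)$ of the origin.

**a)** Some slab of width $CE_1$ has $\mu$-measure $\gtrsim W(E_1/\tau)^{1/3}$.

**b)** If $\eta>0$ and $E_2\le\eta\le E_1$, some slab of width $C\eta$ has $\mu$-measure $\gtrsim W(\eta/L)^{1/2}$.

**Proof.** We argue along a sequence with $r\to0$. Choose an interior point $(u_0,v_0)$ of $Q$ where $F_\infty\ne0$. In case (i) of Lemma 2.3c), require also that $\theta_\infty\ne0$ there. Near this point, $d\mu\approx W\,du\,dv$.

a) For a flat sequence, take the horizontal plane. For a curved one, choose the plane so that $\Psi=\Psi_u=\Psi_{uu}=0$ at $(u_0,v_0)$. Then $\tilde b=B(u_0,v_0)=O(1)$, and (2.5) and (2.6) give

$$|\Psi(u,v_0)|\lesssim|u-u_0|^3,\qquad|\Psi_v|\lesssim\epsilon(\Theta+|u-u_0|).$$

By (2.1), $\epsilon e_1^{1/3}\le e_1$. Hence $|\Psi|\lesssim e_1$ on the strip $|u-u_0|\le e_1^{1/3}$, which proves a).

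b) In case (ii) of Lemma 2.3c), we have $\eta\approx E_1$ and $(E_1/L)^{1/2}\approx e_1^{1/3}$, so b) follows from a). In the other cases take the tangent plane at $(u_0,v_0)$, so that $\Psi$ and $\nabla\Psi$ vanish there.

In case (i), let $\rho=\min(1,\Theta)$. We have

$$B-\tilde b=\theta(u_0,v_0)+O(|u-u_0|+\epsilon^{1/2}\Theta).$$

So for $|u-u_0|\le c\rho$,

$$|\Psi_{uu}|\approx\Theta,\qquad|\Psi_{uv}/\Psi_{uu}|\lesssim\epsilon(1+\Theta)/\Theta\lesssim\rho.$$

Therefore the curve $u=u_*(v)$ on which $\Psi_u=0$ stays in the middle half of this strip for $|v-v_0|\le c'$.

Let $R(v)=\Psi(u_*(v),v)$. Equations (3.2) and (2.8) give $|R''|\lesssim e_2+|R'|$, and $R(v_0)=R'(v_0)=0$. By Gronwall's inequality, $|R|\lesssim e_2$. Put $z=\eta/\tau$, and note that $(z/\Theta)^{1/2}\le\epsilon^{1/2}\le\rho$. Then $|\Psi|\lesssim z$ whenever $|v-v_0|\le c'$ and $|u-u_*(v)|\le c''(z/\Theta)^{1/2}$. This proves b) in case (i).

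For a flat sequence, Lemma 2.3a) lets us rotate the coordinates $(u,v')$ so that $|\Psi_{uu}|\approx1$ near the point. The same argument then applies, with $R''=\mathcal H/\Psi_{uu}=O(e_2)$. ∎

Now suppose $\sigma<1$. Let $T_0$ be the integral (1.1) with $g=|z|^\alpha$ and $K=(x^2+y^2)^{\beta/2}\varphi$, where $\varphi\geq0$ is a smooth cutoff equal to 1 near the origin. These satisfy (1.2) up to constant factors. Let $\mathcal R(\lambda)$ denote the right side of (1.7).

We claim that for every large $\lambda$, some slab of width $1/\lambda$ has $\varphi\mu$-measure $\gtrsim\mathcal R(\lambda)$. The horizontal slab gives the first term of $\mathcal R$, by (1.3). So we may assume $\sigma<\delta$, and we must obtain $\lambda^{-\sigma}$.

If $H\equiv0$ and $\sigma=\frac12$, apply Lemma 6.1b) to one fixed pair and let $\eta\to0$.

Otherwise $\sigma=\inf_M\sigma_i(\phi,M)$ for some arc and some $i$ with $E_i\ne0$. By Lemma 6.1 and (2.9), there are slabs of width $CE_i$ and measure $\gtrsim E_i^{\sigma_i}$. If the infimum is attained at some $M$, take $h=r^M$ and let $r\to0$.

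If it is not attained, it is the limit as $M\to\infty$. On the last wedge write $E_i^{\sigma_i}=r^{a_1}h^{a_2}$ and $E_i=r^{b_1}h^{b_2}$. Then $b_2>0$, since otherwise $\sigma_i$ would be affine and bounded below there, and would attain its infimum. Thus $\sigma=a_2/b_2$. Fix a small $r$ and let $h\to0$. In each case the width takes all small values, so the claim is proved.

We pass from slabs to $T_0$ by a standard averaging argument; see section 1.1 of [BGZZ], where it is credited to Wright, Stein and Hua. The function $t\mapsto\int_{-1}^1(1-|z|)e^{izt}dz$ is nonnegative, and is bounded below for $|t|\le1$. Hence

$$(\varphi\mu)\{|S-a_0-ax-by|\le1/\lambda\}\lesssim\frac1\lambda\int_{-\lambda}^\lambda|T_0(z,-az,-bz)|\,dz.\tag{6.1}$$

By the upper bound of section 5, the range $|z|\le c\lambda$ contributes $O(c^{1-\sigma}\mathcal R(\lambda)+\lambda^{-1})$. For small $c$ and large $\lambda$, the claim therefore gives some $|z|\ge c\lambda$ with $|T_0(z,-az,-bz)|\gtrsim\mathcal R(\lambda)$. Replacing $\lambda$ by $\lambda/c$ proves the lower bound in part a).

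If $\sigma=1$, then $H\not\equiv0$. Let $K$ be a small smooth bump at a point of $U$ where $SH\ne0$, and keep the same $g$. Stationary phase in the normal direction at that point gives $T^*(\lambda)\gtrsim\lambda^{-1}$. Theorem 1.1 is proved. ∎

For later use, note that Lemma 6.1a), (6.1) and the upper bounds show that

$$\sigma\le\sigma_1(\phi,M)\tag{6.2}$$

for every real convergent Puiseux series $\phi=O(x)$, whether or not it is an arc.

## 7. Proof of Theorem 1.2

**The inequality $\sigma\ge\sigma^*$.** Since $\sigma_2\ge\min(\sigma_1,\frac12)$, it suffices to prove $\sigma_1\ge\sigma^*$. Fix $\phi$ and $M$, and let $\xi=j+l-m$. Then $e_1=r^\xi$, and

$$0\le\xi\le\frac{3j}2,\qquad\sigma_1=\frac{w+\xi/3}{m+\xi}.$$

If $\xi=0$, then $\sigma_1\ge\delta$. So assume $\xi>0$. Then $M>s$, and by Lemma 2.3b), $x^m$ is a monomial of $f$.

Let $M_0$ be the least number in $[s,M]$ with $\nu_{M_0}(f)=m$, and put $\zeta=M-M_0$. The inequality $w(M_0)\ge\delta m$ gives

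$$\sigma_1\ge\frac{\delta m+\zeta+\xi/3}{m+\xi}.\tag{7.1}$$

Whenever $\zeta\ge2\xi/3$, this is at least $\min(\delta,1)$. That covers the case $M_0=s$, where $\zeta=j$.

If $M_0>s$, then $f$ has a monomial $x^pt^n$ with $n\ge1$ and $p+M_0n=m$. Since $m\le oM_0$, we have $n\le o$. In $F$ this monomial has size $r^{n\zeta}$. On the other hand, (2.5) gives

$$F_v=O(r^j+r^\xi),\qquad F_{vv}=O(r^\xi).$$

Apply Lemma 2.1 to $tf_t$ and $t^2f_{tt}$. If $n=1$, we get $\zeta\ge\min(j,\xi)\ge2\xi/3$ and are done. If $n\ge2$, we get $\zeta\ge\xi/n$. In that case we also have

$$\zeta\ge j-M_0\ge2\xi/3-m/n.$$

With $z=\xi/(m+\xi)\in(0,1)$, the inequality (7.1) now gives

$$\sigma_1\ge\delta(1-z)+\max\Big(\Big(\frac13+\frac1n\Big)z,\ z-\frac{1-z}n\Big).$$

The right side is piecewise affine in $z$, with one break point at $z=\frac3{2n}$. Its values at $0$, $\frac3{2n}$ and $1$ are $\delta$, $\delta_n$ and $1$. For $2\le n\le6$, the number $\delta_n$ is a convex combination of $\delta$ and $\frac13+\frac1n\ge\frac12$. So $\sigma_1\ge\sigma^*$ in every case.

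By (1.8), $\sigma^*=\delta$ exactly when $\delta\le\min(\frac12,\frac13+\frac1o)$. Parts a) and b) now follow from Theorem 1.1.

**Examples for part c).** The choice $S=y^o$, $\beta=0$, $\alpha=\delta-1/o$ has $H\equiv0$, so $\sigma\le\min(\delta,\frac12)$. It remains to approach $\delta_n$ for $7\le n\le o$.

Let $N$ be a large integer. With $t=y-x^2$, set

$$S=t^n(x^{o-n}+t^{o-n})+\binom N2x^{N-2}t+x^N,\qquad\beta=o-n.\tag{7.2}$$

This function has a zero of order $o$. Let $z_N$ be the supremum of the $z$ for which $|S|^{-z}(x^2+y^2)^{\beta/2}$ is integrable near the origin.

We claim that $z_N\ge1/n$. Rescale the annulus $|(x,t)|\approx r$ to unit size. Then $r^{-o}S$ converges smoothly to $t^n(x^{o-n}+t^{o-n})$, whose zeros away from the origin have order at most $n$. By the one-variable sublevel set estimate, for $0<z<1/n$ the integral over the annulus is $O(r^{2+\beta-oz})$. This exponent is positive, so the claim follows by summing over dyadic $r$.

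Take $\alpha=\delta-z_N$. Then $\mu$ is finite near the origin, its sublevel exponent is the prescribed $\delta$, and $\alpha\le\delta-1/n$.

Now take $\phi=x^2$, so that $s=2$. In $G=x^2(f_{xx}-2f_t)$ the two multiples of $x^N$ cancel. Only the monomials

$$x^{o-n+2}t^{n-1},\qquad x^{o-n}t^n,\qquad x^2t^{o-1},\qquad x^{N-2}t$$

can remain. Choose $M=(N-o+n-3)/(n-\frac32)$. For large $N$ we have $j=M-2>0$ and $m=N$. The first monomial above has weight $N+j/2$, and the others have at least this weight. Hence $l=N+j/2$, and (6.2) gives

$$\sigma\le\frac{1+M+\beta+(\delta-1/n)N+j/2}{N+3j/2}.$$

As $N\to\infty$, both $M/N$ and $j/N$ tend to $2/(2n-3)$. The right side therefore tends to

$$\frac{(2n-3)(\delta-1/n)+3}{2n}=\delta_n.$$

This proves part c). The examples with $n=o$ have $\beta=0$, so the threshold in part a) is optimal even when $\beta=0$. ∎

**The homogeneous example.** Let $S$ be homogeneous with $H\not\equiv0$. All arcs are lines, so $j=0$, $l=m$ and $\sigma_1=w/m\ge\delta$. If $S$ vanishes on the line, then $k=2m$ and $\sigma_2=w/m$ as well. Otherwise $m=o$ and $k=2o+(i+2)(M-1)$, where $i$ is the multiplicity of the line in $H$. In that case $\sigma_2$ moves monotonically from $w/m\ge\delta$ at $M=1$ to $\frac12+\frac1{i+2}$ as $M\to\infty$. This gives the formula stated in section 1.
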